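\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\allowdisplaybreaks

\title{Sharp Matrix and Gradient Harnack Estimates for Lane--Emden Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp matrix Harnack estimate for positive entire solutions
of $-\Delta u=v^p$, $-\Delta v=u^q$ with $1\le q<n/(n-2)$. Its trace is
the recent gradient estimate of Lee, Li, and Wei. We show that the
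gradient estimate itself holds in the optimal range $2<(n-2)q<n$,
including $q<1$, on every complete manifold with nonnegative Ricci
curvature. We also obtain sharp versions for polyharmonic and
fractional systems.
\end{abstract}

\maketitle

\section{Introduction}

We study positive solutions of the Lane--Emden system
\begin{equation}\label{eq:LE}
-\Delta u=v^p,\qquad -\Delta v=u^q\qquad\text{in }\R^n,
\end{equation}
where $n\ge3$ and $p,q>0$. Their existence is governed by the
hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{n-2}n$. After many partial
results, among them \cite{Souplet}, a proof that there are no positive
solutions for subcritical exponents was announced by OpenAI
\cite{OpenAI}. Fractional and polyharmonic analogues are treated in
\cite{MeiWei,Le}. On the hyperbola, Guo, Hu, Peng, and Yuan
\cite{GHPY} showed that the radial ground states and their translates
are the only positive solutions. For supercritical exponents no such
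description is available, and one looks for inequalities that every
solution obeys.

Our starting point is an inequality of this kind due to Lee, Li, and
Wei \cite[Theorem~1.1]{LLW}. Write $m=(n-2)q$. They proved that
\begin{equation}\label{eq:scalar}
|\nabla v|^2<\frac{m-2}{n-m}\,u^qv
\end{equation}
in $\R^n$, provided that $p\ge q>1$ and $2<m<n$. Their proof combines a
weighted Bernstein estimate with a continuity argument.

For the heat equation, the gradient estimate of Li and Yau \cite{LiYau}
is the trace of Hamilton's matrix estimate \cite{Hamilton}. Our first
result shows that \eqref{eq:scalar} is also the trace of a matrix
inequality.

\begin{theorem}\label{thm:matrix}
Let $n\ge3$, $p>0$, $q\ge1$, and $2<m=(n-2)q<n$. Every positive
classical solution of \eqref{eq:LE} satisfies
\begin{equation}\label{eq:matrix}
\nabla^2v+\frac{u^q}{n-m}\,I>\frac m{m-2}\,
\frac{\nabla v\otimes\nabla v}{v}\qquad\text{in }\R^n
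\end{equation}
in the sense of quadratic forms.
\end{theorem}

The left-hand side of \eqref{eq:matrix} has trace $mu^q/(n-m)$. Thus
\eqref{eq:matrix} implies \eqref{eq:scalar}, and it also gives a
pointwise bound for the full Hessian:
\[
-\frac1{n-m}\,u^qI<\nabla^2v<\frac{m-1}{n-m}\,u^qI.
\]
Geometrically, let $A$ be the Schouten tensor of
$\hat g=v^{4/(m-2)}|dx|^2$ and let $J=\operatorname{tr}_{\hat g}A$.
Then \eqref{eq:scalar} says that $J>0$, whereas \eqref{eq:matrix} is
the pinching condition $A<\frac{J}{n-m}\hat g$.

The matrix estimate can fail when $q<1$; see Remark~\ref{rem:fail}.
Its trace remains true, and it needs only a sign on the Ricci
curvature.

\begin{theorem}\label{thm:manifold}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension
$n\ge3$ with $\Ric\ge0$, and let $2<m=(n-2)q<n$. Suppose that
$u,v\in C^2(M)$ are positive and
\[
-\Delta u>0,\qquad-\Delta v=u^q.
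\]
Then \eqref{eq:scalar} holds on $M$. In particular, it holds for all
positive solutions of the Lane--Emden system on $M$, for every $p>0$.
\end{theorem}

This range of $q$ cannot be enlarged. In $\R^n$ there are no positive
solutions when $m\le2$, and for $m\ge n$ the critical ground states
violate \eqref{eq:scalar} with any constant (Remark~\ref{rem:range}).
The interval of exponents $q$ in Theorem~\ref{thm:manifold} has length
$1$, compared with $2/(n-2)$ in \cite{LLW} for $n\ge4$.

Our method also applies to systems of any order $\alpha\in(0,n)$. Let
$I_\alpha=(-\Delta)^{-\alpha/2}$ be the Riesz potential, and consider
the integral form of the fractional or polyharmonic system,
\begin{equation}\label{eq:HLS}
u=I_\alpha(v^p),\qquad v=I_\alpha(u^q)\qquad\text{in }\R^n.
\end{equation}
For this system we put
\begin{equation}\label{eq:notation}
m=(n-\alpha)q,\qquad\beta=m-\alpha,\qquad
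\kappa=\frac{\Gamma(\frac{n-m}2)\Gamma(\frac\beta2)}
{2^\alpha\Gamma(\frac m2)\Gamma(\frac{n-\beta}2)},\qquad
a=\max\{n-\alpha,n-2\}.
\end{equation}

\begin{theorem}\label{thm:order}
Let $n\ge3$, $p>0$, and $0<\alpha<m<n$. Let $(u,v)$ be a positive $C^2$
solution of \eqref{eq:HLS}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha\ge2$, then
\begin{equation}\label{eq:scalar-alpha}
|\nabla v|^2<\frac\beta{n-2-\beta}\,v\,(-\Delta v).
\end{equation}
If in addition $m\ge n-2$, then
\begin{equation}\label{eq:matrix-alpha}
\nabla^2v-\frac{\Delta v}{n-2-\beta}\,I>
\frac{\beta+2}\beta\,\frac{\nabla v\otimes\nabla v}v.
\end{equation}
\item If $\alpha<2$, then $|x-w|^{m-n}v(x)$ is $\alpha$-superharmonic
for every $w\in\R^n$. If in addition $q\ge1$, then
$v^{(n-\alpha)/\beta}$ is $\alpha$-superharmonic.
\item If $\alpha\ge1$ and $m\ge a$, then
\begin{equation}\label{eq:power-alpha}
|\nabla v|^\alpha<\kappa\beta^\alpha\,u^qv^{\alpha-1}.
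\end{equation}
\end{enumerate}
\end{theorem}

For $\alpha=2$, each assertion in (ii) is equivalent to the non-strict
form of \eqref{eq:scalar}, and \eqref{eq:power-alpha} is exactly
\eqref{eq:scalar}. The constants in the three theorems and the exponents
in (ii) are optimal in $\R^n$ for critical $p$, as shown in
Section~\ref{subsec:sharp}. In particular, a ground state
asymptotically attains \eqref{eq:matrix} in all directions at once. We
do not know whether the second assertion of (ii) holds for $q<1$.

The case $q=1$ has a longer history. There \eqref{eq:scalar} is a form
of the principle that nonnegative $Q$-curvature forces positive scalar
curvature; see \cite{GM,FWX,MWW}. In $\R^n$, the function $v$ is then a
superposition of the kernels $|x-y|^{4-n}$, and differential
inequalities for such superpositions follow from the Cauchy--Schwarz
inequality. Arguments of this type appear in \cite{Tyson,LiXu,LWX}, and
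we claim no novelty for $q=1$. The observation behind
Theorem~\ref{thm:matrix} is that a linear superposition formula for $v$
persists for $q>1$, with a kernel that depends on $q$. It rests on
Lemma~\ref{lem:power}, an elementary Euclidean counterpart of the
theorem of Guillarmou and Qing \cite[Theorem~1.2(b)]{GQ} that positive
scalar curvature implies positive fractional $Q$-curvature.

The function $|\nabla v|^2/u^q-Cv$ used for Theorem~\ref{thm:manifold}
comes from \cite[Proposition~3.1]{LLW}, where it serves as a
preliminary example and is paired with a weighted operator. We show
that it is subharmonic, with no weight, when $C$ is the sharp constant.

Section~\ref{sec:basic} collects the potential theory that we need.
Section~\ref{sec:identities} begins with a model pair and then derives
three identities. In Section~\ref{sec:proofs} we deduce the theorems
and show that they are sharp.

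\textbf{AI disclosure.} This manuscript was produced by an AI system
and has not been refereed.

\section{Some preliminary estimates}\label{sec:basic}

For $0<b<n$, let $\cP_b$ be the set of functions $h\not\equiv\infty$ of
the form
\begin{equation}\label{eq:cone}
h(x)=c+\int_{\R^n}|x-z|^{-b}\,d\mu(z),
\end{equation}
where $c\ge0$ and $\mu$ is a nonnegative Radon measure.

We use the following classical facts from \cite[Chapter~I]{Landkof}. Let
$0<\sigma\le2$. If $\sigma=2$, let $\varepsilon_r$ be the uniform
probability measure on $\partial B_r$. If $\sigma<2$, let it be the
probability measure on $\{|y|>r\}$ with density proportional to
$(|y|^2-r^2)^{-\sigma/2}|y|^{-n}$. A lower semicontinuous function
$h:\R^n\to[0,\infty]$, $h\not\equiv\infty$, is called
\emph{$\sigma$-superharmonic} if $h*\varepsilon_r\le h$ for all $r>0$.
The Riesz representation theorem states that
\begin{equation}\label{eq:riesz}
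h\text{ is $\sigma$-superharmonic}\iff h\in\cP_{n-\sigma}.
\end{equation}
In that case $\mu$ is a positive multiple of the distribution
$(-\Delta)^{\sigma/2}h$. We also use the composition formula
\begin{equation}\label{eq:composition}
I_\alpha(|\cdot|^{-m})(x)=\kappa|x|^{\alpha-m},
\end{equation}
which holds for every $m\in(\alpha,n)$, with $\kappa=\kappa(n,\alpha,m)$
as in \eqref{eq:notation}.

\begin{lemma}\label{lem:power}
Let $n-2\le d<n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<b\le d$ and $h\in\cP_b$, then $h^{d/b}\in\cP_d$.
\item If $h_1,h_2\in\cP_d$ are positive and $0\le\theta\le1$, then
$h_1^\theta h_2^{1-\theta}\in\cP_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:riesz} with $\sigma=n-d$. Part (b) follows from
H\"older's inequality for $\varepsilon_r$.

For (a), we may assume $h>0$. Write $h$ as in \eqref{eq:cone} and fix
$x$ with $h(x)<\infty$, so that $\mu(\{x\})=0$. For every $y$,
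\[
\frac{h(y)}{h(x)}=\frac c{h(x)}\cdot1
+\int\left(\frac{|x-z|}{|y-z|}\right)^b
\frac{|x-z|^{-b}\,d\mu(z)}{h(x)}.
\]
The weights on the right have total mass one. Since $d/b\ge1$, Jensen's
inequality gives
\[
h(y)^{d/b}\le H(y):=h(x)^{d/b-1}
\left(c+\int|y-z|^{-d}|x-z|^{d-b}\,d\mu(z)\right),
\]
with equality at $y=x$. In particular $H\in\cP_d$, and hence
\[
(h^{d/b}*\varepsilon_r)(x)\le(H*\varepsilon_r)(x)\le H(x)=h(x)^{d/b}.
\]
This mean value inequality is trivial where $h=\infty$, and $h^{d/b}$
is lower semicontinuous. Thus $h^{d/b}\in\cP_d$.
\end{proof}

In the rest of this section, $M$ is a complete connected manifold of
dimension $n\ge3$ with $\Ric\ge0$ that carries a nonconstant positive
superharmonic function. Then $M$ has a minimal positive Green function
$G$. Let $V(x,r)$ be the volume of $B(x,r)$, and write
$Gf=\int_MG(\cdot,y)f(y)\,dy$. By \cite{LiYau}, the heat kernel $H_t$
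has two-sided Gaussian bounds and satisfies
$|\nabla_xH_t(x,y)|\le Ct^{-1/2}V(x,\sqrt t)^{-1}e^{-d(x,y)^2/(Ct)}$.
Integration in $t$ and volume doubling give the standard estimates
\begin{equation}\label{eq:green}
G(x,y)\asymp\int_{d(x,y)}^\infty\frac{r\,dr}{V(x,r)},
\qquad
|\nabla_xG(x,y)|\le C\int_{d(x,y)}^\infty\frac{dr}{V(x,r)},
\end{equation}
with constants depending only on $n$. By \cite{ChengYau}, a positive
harmonic function on $B(x,2r)$ has comparable values on $B(x,r)$, and a
nonnegative harmonic function on $M$ is constant. Hence the Riesz
decomposition of a positive superharmonic $h\in C^2(M)$ reads
\begin{equation}\label{eq:decomposition}
h=c+G(-\Delta h),\qquad c\ge0.
\end{equation}

The next lemma gives \eqref{eq:scalar} with a non-sharp constant. It
combines the weak Harnack inequality, whose proof we include, with
Hedberg's splitting of a potential \cite{Hedberg}.

\begin{lemma}\label{lem:rough}
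Let $0<q<n/(n-2)$, and let $u,v\in C^2(M)$ be positive with
$\Delta u\le0$ and $-\Delta v=u^q$. Put $v_0=G(u^q)$. Then
$|\nabla v|^2\le C(n,q)\,u^qv_0$.
\end{lemma}

\begin{proof}
Fix $x$, and let $\Phi(r)$ be the mean of $u^q$ over $B(x,r)$. We first
show that
\begin{equation}\label{eq:weak-harnack}
\Phi(r)\le Cu(x)^q\qquad\text{for all }r>0.
\end{equation}
By H\"older's inequality we may assume here that $q\ge1$. Let
$\|\cdot\|$ denote the $L^q$ norm for the normalized volume measure on
$B(x,r)$. By \eqref{eq:decomposition} and Minkowski's inequality, it
suffices to prove $\|G(\cdot,z)\|\le CG(x,z)$ for every $z$.

If $d(x,z)\ge2r$, this follows from the Harnack inequality. Otherwise
put $R=3r$, so that $B(x,r)\subset B(z,R)\subset B(x,5r)$. By
\eqref{eq:green} and the symmetry of $G$,
\[
G(y,z)\le CG(x,z)+C\int_0^R\mathbf 1_{B(z,s)}(y)\frac{s\,ds}{V(z,s)}.
\]
By the Minkowski and Bishop--Gromov inequalities, the norm of the last
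integral is at most
\[
C\int_0^R\left(\frac{V(z,s)}{V(z,R)}\right)^{1/q}\frac{s\,ds}{V(z,s)}
\le\frac C{V(z,R)}\int_0^R\left(\frac Rs\right)^{n(1-1/q)}s\,ds
\le\frac{CR^2}{V(z,R)},
\]
because $n(1-1/q)<2$. The right-hand side is at most
$C\int_R^{2R}s\,ds/V(z,s)\le CG(x,z)$. This proves
\eqref{eq:weak-harnack}.

Since $v-v_0$ is constant, \eqref{eq:green} and Tonelli's theorem give
\[
|\nabla v(x)|\le C\int_0^\infty\Phi(r)\,dr,\qquad
\int_0^\infty r\Phi(r)\,dr\le Cv_0(x).
\]
Splitting the first integral at $r=\rho$, we obtain
$|\nabla v(x)|\le C\rho\,u(x)^q+Cv_0(x)/\rho$. Now take
$\rho^2=v_0(x)/u(x)^q$.
\end{proof}

\section{Derivation of the main identities}\label{sec:identities}

From now on $f=u^q$. Except in Section~\ref{subsec:differential}, we
work in $\R^n$ with the notation \eqref{eq:notation}, and we assume
$\alpha<m<n$. Note that $0<\beta<a$.

\subsection{A model example}\label{subsec:model}

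Let $u=|x|^{\alpha-n}$. Then $f=|x|^{-m}$ and
$v:=I_\alpha f=\kappa|x|^{-\beta}$. With $\zeta=x/|x|^2$ we have
\begin{equation}\label{eq:model}
\frac{\nabla v}v=-\beta\zeta,\qquad
\frac{\nabla^2v}v=\beta(\beta+2)\zeta\otimes\zeta-\beta|\zeta|^2I,
\qquad\frac{\kappa f}v=|\zeta|^\alpha.
\end{equation}
So \eqref{eq:scalar-alpha}--\eqref{eq:power-alpha} become equalities
for this pair and for its translates. We show next that, when $m\ge a$,
the pair $(f,v)$ of an arbitrary solution is a superposition of these
translates.

\subsection{The covariance identity}

\begin{proposition}\label{prop:representation}
Let $(u,v)$ be a positive $C^2$ solution of \eqref{eq:HLS}, and suppose
that $m\ge a$. There is a locally bounded function $\rho\ge0$ such that
\begin{equation}\label{eq:representation}
f(x)=\int_{\R^n}\frac{\rho(y)\,dy}{|x-y|^m},\qquad
v(x)=\kappa\int_{\R^n}\frac{\rho(y)\,dy}{|x-y|^\beta}.
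\end{equation}
\end{proposition}

\begin{proof}
We have $u\in\cP_{n-\alpha}$. Lemma~\ref{lem:power}(a), with
$b=n-\alpha$ and $d=m$, gives $f\in\cP_m$. The constant in the
representation \eqref{eq:cone} of $f$ is zero, since $I_\alpha f$ is
finite.

The representing measure is a multiple of $(-\Delta)^{\sigma/2}f$,
where $\sigma=n-m\in(0,2]$. This distribution is a locally bounded
function. Indeed, $f\in C^2$, and for $\sigma<2$ the inequality
$(f*\varepsilon_1)(0)\le f(0)$ shows that
$\int f(y)(1+|y|)^{-n-\sigma}dy<\infty$. This proves the first formula.
The second follows from \eqref{eq:composition} and Tonelli's theorem.
\end{proof}

Fix $x$ and put $\zeta(y)=(x-y)/|x-y|^2$. Let $\E$ denote integration
against the probability measure
$\kappa v(x)^{-1}|x-y|^{-\beta}\rho(y)\,dy$.

\begin{corollary}\label{cor:covariance}
Under the assumptions of Proposition~\ref{prop:representation},
inequality \eqref{eq:power-alpha} holds if $\alpha\ge1$. If
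$\alpha\ge2$, then at the point $x$
\begin{equation}\label{eq:covariance}
\nabla^2v-\frac{\Delta v}{n-2-\beta}I
-\frac{\beta+2}\beta\frac{\nabla v\otimes\nabla v}v
=\beta(\beta+2)\,v\;\E\bigl[(\zeta-\E\zeta)\otimes(\zeta-\E\zeta)\bigr],
\end{equation}
and this matrix is positive definite.
\end{corollary}

\begin{proof}
The derivatives of order $j\le\alpha$ of the kernel $|x-y|^{-\beta}$
are $O(|x-y|^{-\beta-j})$, and $\beta+j\le m<n$. They are therefore
locally integrable, and for $|x-y|\ge1$ they are bounded by a multiple
of the kernel itself. Since $\rho$ is locally bounded, we may
differentiate the formula for $v$ under the integral sign $j$ times.

For $\alpha\ge1$, \eqref{eq:model} gives $\nabla v=-\beta v\,\E\zeta$,
and \eqref{eq:representation} gives $\kappa f=v\,\E|\zeta|^\alpha$. The
distribution of $\zeta$ is absolutely continuous, so it is not
concentrated on a ray or on an affine hyperplane. Hence
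$|\E\zeta|^\alpha<(\E|\zeta|)^\alpha\le\E|\zeta|^\alpha$, which is
\eqref{eq:power-alpha}.

For $\alpha\ge2$ we also have
\[
\nabla^2v=\beta(\beta+2)v\,\E[\zeta\otimes\zeta]-\beta v\,\E|\zeta|^2I,
\qquad
\Delta v=-\beta(n-2-\beta)v\,\E|\zeta|^2.
\]
These formulas give \eqref{eq:covariance}. A null vector of the
covariance matrix would confine $\zeta$ to an affine hyperplane, so the
matrix is positive definite.
\end{proof}

\subsection{The differential identity}\label{subsec:differential}

In this subsection $\alpha=2$, $m=(n-2)q\in(2,n)$, and $(M,g)$ is any
Riemannian manifold of dimension $n$. Let $u,v\in C^2(M)$ be positive
with $-\Delta v=f$. By elliptic regularity, $v\in C^3$. Define
\[
P=\frac{|\nabla v|^2}f,\qquad
X=\frac{\langle\nabla f,\nabla v\rangle}{f^2},\qquad
Y=\frac{|\nabla f|^2|\nabla v|^2}{f^4}-X^2\ge0,\qquad
T=\nabla^2v-\frac{df\otimes dv}f,
\]
and let $\mathring T$ be the symmetric trace-free part of $T$.

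\begin{lemma}\label{lem:identity}
We have
\begin{align}
\Delta\left(P-\frac{m-2}{n-m}v\right)
={}&\frac2f\left(|\mathring T|^2+\Ric(\nabla v,\nabla v)\right)
+\frac{fY}q\notag\\
&+\frac{n-m}{nq}\,f\left(X-\frac m{n-m}\right)^2
+qP\,\frac{-\Delta u}u.
\label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
Bochner's formula and the product rule give
\begin{align*}
\Delta P={}&\frac2f\left(|\nabla^2v|^2
-\langle\nabla f,\nabla v\rangle+\Ric(\nabla v,\nabla v)\right)
-\frac4{f^2}\nabla^2v(\nabla f,\nabla v)
+|\nabla v|^2\left(\frac{2|\nabla f|^2}{f^3}-\frac{\Delta f}{f^2}\right)\\
={}&\frac2f\left(|T|^2+\Ric(\nabla v,\nabla v)\right)
-2fX-P\frac{\Delta f}f.
\end{align*}
The trace of $T$ is $-f(1+X)$, and its antisymmetric part has squared
norm $f^2Y/2$. Using also $f=u^q$, we get
\[
|T|^2=|\mathring T|^2+\frac{f^2}n(1+X)^2+\frac{f^2}2Y,\qquad
P\frac{\Delta f}f=qP\frac{\Delta u}u+\left(1-\frac1q\right)f(X^2+Y).
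\]
After substitution, the terms not containing $\mathring T$, $\Ric$ or
$\Delta u$ add up to $f$ times
\[
\frac Yq+\left(\frac1q-\frac{n-2}n\right)X^2-\frac{2(n-2)}nX+\frac2n
=\frac Yq+\frac{n-m}{nq}\left(X-\frac m{n-m}\right)^2-\frac{m-2}{n-m}.
\]
Since $-\Delta v=f$, this proves \eqref{eq:identity}.
\end{proof}

\subsection{The weighted identity}

For general $\alpha$ and $m\le a$, we use a different representation.
Its proof is a version of the classical Gelfand--Selberg argument, by
which invariant kernels commute if any two points can be exchanged by
a symmetry.

\begin{lemma}\label{lem:commute}
For $x,z\in\R^n\setminus\{0\}$,
\[
|x|^{\beta-a}\int_{\R^n}\frac{|y|^{a-m}\,dy}{|x-y|^{n-\alpha}|y-z|^a}
=|z|^{n-m}\int_{\R^n}\frac{|y|^{\beta-n}\,dy}{|x-y|^a|y-z|^{n-\alpha}}.
\]
\end{lemma}

\begin{proof}
Let $O$ be an orthogonal map exchanging $x/|x|$ and $z/|z|$. The map
$\iota(y)=|x||z|\,Oy/|y|^2$ exchanges $x$ and $z$. Its Jacobian has
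absolute value $(|x||z|)^n|y|^{-2n}$, and
\[
|\iota(y)|=\frac{|x||z|}{|y|},\qquad
|\iota(y)-x|=\frac{|x||y-z|}{|y|},\qquad
|\iota(y)-z|=\frac{|z||y-x|}{|y|}.
\]
Replace $y$ by $\iota(y)$ in the left integral. This produces the
factor $|x|^{a-\beta}|z|^{n-m}|y|^{\beta-n}$ and exchanges the
exponents of $|x-y|$ and $|y-z|$, as claimed.
\end{proof}

\begin{proposition}\label{prop:weighted}
Let $(u,v)$ be a positive $C^2$ solution of \eqref{eq:HLS}, and suppose
that $m\le a$. For every $w\in\R^n$ there is a positive lower
semicontinuous function $\rho_w$ such that
\begin{equation}\label{eq:weighted}
|x-w|^{\beta-a}v(x)=\int_{\R^n}|x-y|^{-a}\rho_w(y)\,dy.
\end{equation}
\end{proposition}

\begin{proof}
We may take $w=0$. By Lemma~\ref{lem:power}(a), the function
$U=u^{a/(n-\alpha)}$ belongs to $\cP_a$. By part (b), so does
\[
|y|^{m-a}f(y)=U(y)^{m/a}\bigl(|y|^{-a}\bigr)^{1-m/a}.
\]
Thus $f(y)=|y|^{a-m}\bigl(c+\int|y-z|^{-a}d\mu(z)\bigr)$. Since
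$I_\alpha f$ is finite, $c=0$, and so $\mu\ne0$. Since $f$ is bounded
near the origin, $\mu(\{0\})=0$.

Let $c_\alpha|x|^{\alpha-n}$ be the kernel of $I_\alpha$. For $x\ne0$,
Tonelli's theorem and Lemma~\ref{lem:commute} give \eqref{eq:weighted}
with
\[
\rho_0(y)=c_\alpha|y|^{\beta-n}\int|y-z|^{\alpha-n}|z|^{n-m}\,d\mu(z)>0.
\]
At $x=0$, both sides of \eqref{eq:weighted} are infinite.
\end{proof}

\section{Proofs of Theorems~\ref{thm:matrix}--\ref{thm:order}}
\label{sec:proofs}

\subsection{The estimates}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
By \eqref{eq:decomposition}, $u=c_1+I_2(v^p)$ and $v=c_2+I_2(u^q)$ with
$c_1,c_2\ge0$. Both potentials are finite, which forces $c_1=c_2=0$.
Hence $(u,v)$ solves \eqref{eq:HLS} with $\alpha=2$. The hypothesis
$q\ge1$ says that $m\ge n-2=a$, so Corollary~\ref{cor:covariance}
applies. Since $\beta=m-2$ and $-\Delta v=u^q$, the positivity of the
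matrix in \eqref{eq:covariance} is precisely \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
The function $v$ is positive, superharmonic and nonconstant, so $M$ has
a Green function. Set
\[
v_0=Gf,\qquad W=P-\frac{m-2}{n-m}\,v_0.
\]
By \eqref{eq:decomposition}, $v-v_0$ is a nonnegative constant. It
therefore suffices to prove $W<0$.

\medskip
\noindent\textbf{Step 1:} $W\le0$.

Lemmas~\ref{lem:identity} and~\ref{lem:rough} give
\begin{equation}\label{eq:W}
\Delta W\ge qP\,\frac{-\Delta u}u\ge0,\qquad W\le Cv_0.
\end{equation}
Exhaust $M$ by smooth bounded domains $\Omega_j$, with Dirichlet Green
functions $G_j$. The function $v_0-G_jf$ is harmonic in $\Omega_j$ and
equals $v_0$ on the boundary. By the maximum principle,
$W\le C(v_0-G_jf)$ in $\Omega_j$. Since $G_jf$ increases to $v_0$, we
conclude that $W\le0$.

\medskip
\noindent\textbf{Step 2:} The inequality is strict.

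If $W$ vanishes at a point, then $W\equiv0$ by the strong maximum
principle. In that case $P$ is a positive multiple of $v_0$, and
\eqref{eq:W} gives $\Delta W>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $m\ge a$.

Corollary~\ref{cor:covariance} gives (iii) and
\eqref{eq:matrix-alpha}, whose trace is \eqref{eq:scalar-alpha}. If
$\alpha<2$, then $a=n-\alpha$ and the present case is $q\ge1$.
Proposition~\ref{prop:representation} gives $v\in\cP_\beta$. The two
parts of Lemma~\ref{lem:power} then show that $v^{a/\beta}$ and
\[
|x-w|^{m-n}v=\bigl(v^{a/\beta}\bigr)^{\beta/a}
\bigl(|x-w|^{-a}\bigr)^{1-\beta/a}
\]
belong to $\cP_{n-\alpha}$. By \eqref{eq:riesz}, this is (ii).

\medskip
\noindent\textbf{Case 2:} $m<a$.

Only the first assertions of (i) and (ii) concern this case. If
$\alpha<2$, then $\beta-a=m-n$, and (ii) follows from
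Proposition~\ref{prop:weighted}.

If $\alpha\ge2$, then $a=n-2$. Put $k=n-2-\beta>0$. By
\eqref{eq:weighted}, the distribution $-\Delta(|x-w|^{-k}v)$ is a
positive multiple of $\rho_w$. It is continuous away from $w$, and
$\rho_w$ is locally bounded below by positive constants. Hence it is
positive at every $x\ne w$. With $\xi=x-w$, this reads
\[
|\xi|^2(-\Delta v)(x)+2k\,\xi\cdot\nabla v(x)+k\beta\,v(x)>0.
\]
The inequality also holds for $\xi=0$. Since $w$ is arbitrary, it holds
for all $x$ and $\xi$. Moreover $-\Delta v=I_{\alpha-2}f>0$, where
$I_0f=f$. Choosing $\xi=k\nabla v(x)/\Delta v(x)$ gives
$k|\nabla v|^2<\beta v(-\Delta v)$, which is \eqref{eq:scalar-alpha}.
\end{proof}

\subsection{Sharpness on the critical hyperbola}\label{subsec:sharp}

As in \cite{LLW}, we test the estimates on a ground state at infinity.
Given $\alpha<m<n$, define $p>0$ by
\begin{equation}\label{eq:critical}
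\frac1{p+1}+\frac1{q+1}=\frac{n-\alpha}n.
\end{equation}
Then $pq>1$. By Lieb \cite{Lieb}, the corresponding
Hardy--Littlewood--Sobolev inequality has maximizers. After
normalization they give a positive solution
$(u,v)\in L^{q+1}\times L^{p+1}$ of \eqref{eq:HLS}. By Hang
\cite{Hang}, this solution is smooth and, after a translation, radial
and decreasing. For $\alpha=2$ its asymptotics are due to Hulshof and
van der Vorst \cite{HV}. We include a proof that covers all $\alpha$.

\begin{proposition}\label{prop:asymptotics}
For this solution there is $L>0$ such that
\[
f(r)\sim Lr^{-m},\qquad v(r)\sim\kappa Lr^{-\beta}
\qquad\text{as }r\to\infty.
\]
If $\alpha\ge2$, the second relation may be differentiated twice.
\end{proposition}

\begin{proof}
Put $s=n/(q+1)$ and $t=n/(p+1)$. By \eqref{eq:critical},
$qs=n-s=t+\alpha$ and $pt=n-t=s+\alpha$. The condition $m<n$ means
$qt<s$. Fix $\delta$ with $t/(pq)^2<\delta<t/(pq)$.

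Since $u$ is decreasing and lies in $L^{q+1}$, the function
$\omega(r)=r^su(r)$ is bounded and tends to zero at infinity. Hence
\[
N(R):=\sup_{r>0}\omega(r)\min\{1,r/R\}^\delta
\]
decreases to zero as $R\to\infty$. We insert the bound
$u\le N(R)r^{-s}\max\{1,R/r\}^\delta$ into \eqref{eq:HLS}. Because
$q(s+\delta)<n$ and $p(t+q\delta)<n$, two applications of
\eqref{eq:composition} give
\[
v\le CN(R)^qr^{-t}\max\{1,R/r\}^{q\delta},\qquad
u\le CN(R)^{pq}r^{-s}\max\{1,R/r\}^{pq\delta},
\]
with $C$ independent of $R$. So $\omega(r)\le CN(R)^{pq}$ for $r\ge R$.
For large $R$ it follows that
\[
N(2R)\le\max\{2^{-\delta}N(R),\,CN(R)^{pq}\}=2^{-\delta}N(R).
\]
Therefore $N(R)\le CR^{-\delta}$ and $u\le Cr^{-s-pq\delta}$. Since
$q(s+pq\delta)<n$, one more application of \eqref{eq:composition} gives
$v\le Cr^{-t-pq^2\delta}$. Thus $v^p\le C(1+r)^{-n-\eta}$, where
$\eta=(pq)^2\delta-t>0$.

In the integral defining $|x|^{n-\alpha}I_\alpha(v^p)(x)$, the region
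$|x-y|<|x|/2$ contributes $O(|x|^{-\eta})$. Dominated convergence on
the complement shows that $r^{n-\alpha}u(r)$ has a finite positive
limit. Consequently $R^mf(Ry)\to L|y|^{-m}$ as $R\to\infty$, with the
uniform bound $C|y|^{-m}$.

By dominated convergence again, $v=I_\alpha f$ has the stated
asymptotics. For $\alpha\ge2$, the same argument applies to
$\nabla I_\alpha f$ and to $-\Delta v=I_{\alpha-2}f$. Finally,
$v''=\Delta v-(n-1)v'/r$.
\end{proof}

\begin{remark}[Optimality of the constants]
By Proposition~\ref{prop:asymptotics}, the ground state is asymptotic
to a multiple of the model pair of Section~\ref{subsec:model}. Hence no
coefficient in \eqref{eq:scalar}, \eqref{eq:matrix},
\eqref{eq:scalar-alpha} or \eqref{eq:matrix-alpha} can be improved.

If $|v'|^\alpha\le Kfv^{\alpha-1}$, then
$-\alpha(v^{1/\alpha})'\le(Kf)^{1/\alpha}$. Integrating from $r$ to
infinity and letting $r\to\infty$ gives $K\ge\kappa\beta^\alpha$. So
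\eqref{eq:power-alpha} is sharp.

Finally, by \eqref{eq:riesz}, a positive $\alpha$-superharmonic function
is at least $c|x|^{\alpha-n}$ for large $|x|$. Thus $|x|^{-\tau}v$ is
not $\alpha$-superharmonic for $\tau>n-m$, and neither is $v^\tau$ for
$\tau>(n-\alpha)/\beta$.
\end{remark}

\begin{remark}[Optimality of the range]\label{rem:range}
Let $\alpha=2$. If $m\le2$, the bound $u\ge c(1+|x|)^{2-n}$ makes
$I_2(u^q)$ infinite, so \eqref{eq:LE} has no positive solution. If
$m\ge n$, the critical ground state satisfies $v=O(r^{2-n}\log r)$ by
\cite{HV}. An inequality $|\nabla v|^2\le Ku^qv$ would make $v^{1+1/K}$
superharmonic, and hence at least $cr^{2-n}$ for large $r$. This is
impossible.
\end{remark}

\begin{remark}[A counterexample with $q<1$]\label{rem:fail}
The hypothesis $q\ge1$ cannot be dropped from
Theorem~\ref{thm:matrix}. Take $n=8$, $\alpha=2$ and the critical pair
$(p,q)=(11,\frac12)$, so that $m=3$. By
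Proposition~\ref{prop:asymptotics}, the ground state satisfies
$v^{11}\sim Br^{-11}$ with $B>0$. Hence
$-r^7u'=B_0-\frac B3r^{-3}+o(r^{-3})$ with $B_0>0$. Integrating and
taking the square root, we find $\epsilon>0$ such that
\[
f=L\left(r^{-3}-\epsilon r^{-6}\right)+o(r^{-6}).
\]
Two integrations of $-(r^7v')'=r^7f$ give
\[
-v'=L\left(\frac{r^{-2}}5-\frac{\epsilon r^{-5}}2\right)+o(r^{-5}),
\qquad
v=L\left(\frac{r^{-1}}5-\frac{\epsilon r^{-4}}8\right)+o(r^{-4}).
\]
Using $v''=-f-7v'/r$, we obtain
\[
v''+\frac f5-3\frac{(v')^2}v
=\left(-\frac{27}{10}+\frac{21}8+o(1)\right)\epsilon Lr^{-6}
=\left(-\frac3{40}+o(1)\right)\epsilon Lr^{-6}.
\]
So \eqref{eq:matrix} fails in the radial direction for large $r$,
although its trace \eqref{eq:scalar} holds everywhere by
Theorem~\ref{thm:manifold}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ChengYau}
S.~Y. Cheng and S.-T. Yau, Differential equations on Riemannian
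manifolds and their geometric applications,
\emph{Comm. Pure Appl. Math.} 28 (1975).

\bibitem{FWX}
M.~Fazly, J.~Wei, and X.~Xu, A pointwise inequality for the
fourth-order Lane--Emden equation, \emph{Anal. PDE} 8 (2015).

\bibitem{GQ}
C.~Guillarmou and J.~Qing, Spectral characterization of
Poincar\'e--Einstein manifolds with infinity of positive Yamabe type,
\emph{Int. Math. Res. Not.} (2010); arXiv:0909.3207.

\bibitem{GHPY}
Y.~Guo, Y.~Hu, S.~Peng, and T.~Yuan, Classification of positive
solutions to the critical Lane--Emden system, arXiv:2610.27875.

\bibitem{GM}
M.~J. Gursky and A.~Malchiodi, A strong maximum principle for the
Paneitz operator and a non-local flow for the $Q$-curvature,
\emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{Hamilton}
R.~S. Hamilton, A matrix Harnack estimate for the heat equation,
\emph{Comm. Anal. Geom.} 1 (1993).

\bibitem{Hang}
F.~Hang, On the integral systems related to
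Hardy--Littlewood--Sobolev inequality, \emph{Math. Res. Lett.} 14
(2007); arXiv:math/0703778.

\bibitem{Hedberg}
L.~I. Hedberg, On certain convolution inequalities,
\emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{HV}
J.~Hulshof and R.~C.~A.~M. van der Vorst, Asymptotic behaviour of
ground states, \emph{Proc. Amer. Math. Soc.} 124 (1996).

\bibitem{Landkof}
N.~S. Landkof, \emph{Foundations of Modern Potential Theory},
Springer, 1972.

\bibitem{Le}
P.~Le, The polyharmonic H\'enon--Lane--Emden conjecture,
arXiv:2611.02448.

\bibitem{LLW}
S.~Lee, K.~Li, and J.~Wei, A sharp gradient Harnack estimate for the
Lane--Emden system, arXiv:2610.31584.

\bibitem{LWX}
M.~Li, J.~Wei, and X.~Xu, On geometry of $Q^{(2k)}_g$-curvature,
arXiv:2506.20165.

\bibitem{LiXu}
M.~Li and X.~Xu, On positivity of the $Q$-curvatures of conformal
metrics, arXiv:2402.16277.

\bibitem{LiYau}
P.~Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
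operator, \emph{Acta Math.} 156 (1986).

\bibitem{Lieb}
E.~H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities, \emph{Ann. of Math.} 118 (1983).

\bibitem{MWW}
X.-N. Ma, T.~Wu, and W.~Wu, Liouville theorem of the subcritical
biharmonic equation on complete manifolds, preprint, 2025.

\bibitem{MeiWei}
L.~Mei and J.~Wei, A proof of the fractional Lane--Emden conjecture,
arXiv:2610.10188.

\bibitem{OpenAI}
OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint,
September 2026, \url{https://github.com/openai/math}.

\bibitem{Souplet}
P.~Souplet, The proof of the Lane--Emden conjecture in four space
dimensions, \emph{Adv. Math.} 221 (2009).

\bibitem{Tyson}
J.~T. Tyson, Superposition of fundamental solutions of second order
quasilinear equations, arXiv:1610.01225.

\end{thebibliography}

\end{document}
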